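\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\baselineskip=15.5pt

\title[Covariants and local homogeneity]{Covariants and local homogeneity on
non-K\"ahler Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas and Dumitrescu showed that if the tangent bundle of a compact Calabi--Yau
manifold is polystable for a Gauduchon metric, then every holomorphic geometric
structure of affine type on the manifold is locally homogeneous. We give an elementary
proof, in which the finite generation of covariants takes the place of the existence
theorem for Hermitian--Yang--Mills metrics. The Killing fields are constructed directly
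as power series. We also obtain a short proof of their theorem that a holomorphic
Riemannian metric on a compact manifold of algebraic dimension at most one forces the
fundamental group to be infinite.
\end{abstract}

\maketitle

\section{Introduction}

The background of this note is a question of Biswas and Dumitrescu \cite{BD2,BD3}:
{\it Does the triviality of the canonical bundle of a compact complex manifold $X$ force
its holomorphic geometric structures of affine type to be locally homogeneous?}

For K\"ahler $X$, Dumitrescu \cite{Du1} gave a positive answer using Yau's Ricci flat
metrics \cite{Ya}. His Lemma~3.2 reduces the problem to showing that nonzero holomorphic
tensors have no zeros. Biswas and Dumitrescu \cite[Theorem~3.2]{BD1} then treated the
Calabi--Yau manifolds whose tangent bundle is polystable for a Gauduchon metric. They
equip $TX$ with a Hermitian--Yang--Mills metric by the theorem of Li and Yau \cite{LY},
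deduce from the Bochner formula that holomorphic tensors are parallel, and apply
Dumitrescu's lemma. The later results for torus bundles \cite{BD3} and for manifolds with
a nef and big class \cite{BDG} rest on Ricci flat metrics.

We reprove the theorem of \cite{BD1} without solving any nonlinear differential equation.
Theorem~\ref{thm: hom} states: {\it If $TX$ is polystable of degree zero for a Gauduchon
metric on a compact complex manifold $X$, then all holomorphic geometric structures of
affine type on $X$, rigid or not, are locally homogeneous.} The degree condition holds on
every Calabi--Yau manifold. As in \cite{BD1}, it follows that {\it $\pi_1(X)$ is infinite
if one of these structures is rigid} (Corollary~\ref{cor: rigid}).

The main point is Proposition~\ref{prop: nonvanishing}. Given a nonzero tensor, we choose
among its nonzero covariants one for which the ratio of weight to degree is least.
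Minimality makes this covariant a product of decomposable multivectors. Stability then
makes it a section of a line bundle of degree zero, and such a section has no zeros. It
follows that the prolongations of the Killing equation have constant rank, and this linear
equation can be solved by power series. The deepest fact needed for
Theorem~\ref{thm: hom} is Hilbert's finiteness theorem in invariant theory. The Li--Yau
theorem, the Bochner formula, Dumitrescu's lemma and the integrability theorems of
Cartan--K\"ahler and Gromov are not used.

Several of the ideas have earlier sources. Bogomolov \cite{Bo} was the first to extract
destabilizing subsheaves from tensors with zeros, and he did so by means of cones of
highest weight vectors. Ramanan and Ramanathan \cite{RR} developed this approach on
projective varieties with Kempf's instability flag \cite{Ke}. Choosing a minimal covariant
lets us do without instability theory. The passage from jets to tensors and the orbit
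argument in Section~\ref{ss: hom} follow the idea of \cite[Lemma~3.2]{Du1}.
Lemma~\ref{lem: series} is a linear case of the existence theorem of Riquier \cite{Ri}
(compare \cite{Go,KC}), and we prove it in full by his method.

The same lemma shortens the proof of the other main result of \cite{BD1}, which is our
Theorem~\ref{thm: metric}: {\it If a compact complex manifold of algebraic dimension at
most one carries a holomorphic Riemannian metric, then its fundamental group is infinite.}
The condition on the algebraic dimension was later removed in \cite{BD2}, with the help of
Yau's theorem and a projectivity criterion for Moishezon manifolds. We do not reprove that
extension.

Section~\ref{s: killing} is local and deals with the Killing equation.
Section~\ref{s: polystable} contains the covariant argument and the proof of local
homogeneity. The two statements on the fundamental group are proved in
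Section~\ref{s: pi1}.

\section{Geometric structures and the Killing equation}\label{s: killing}

Throughout, $X$ is a connected complex manifold of dimension $n\geq 1$. Bundles, sections
and differential operators are holomorphic. Representations are algebraic and finite
dimensional.

\subsection{Natural bundles}

Let $R^k(X)\longrightarrow X$ be the bundle of $k$-jets of charts. It is principal under
the algebraic group $D^k$ of $k$-jets of automorphisms of the germ $(\mathbb C^n,0)$. The
kernel of $D^k\longrightarrow D^1={\rm GL}(n,\mathbb C)$ is unipotent.

\begin{definition}[{see \cite{DG,BD1}}]
A {\it holomorphic geometric structure of affine type} is an equivariant holomorphic map
$\phi$ from some $R^k(X)$ to an affine $D^k$-variety $Z$. Its {\it Killing fields} are the
local vector fields whose flows preserve it. It is {\it locally homogeneous} if the values
of its Killing fields fill every tangent space of $X$. It is {\it rigid} if, for some $l$,
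its local automorphisms are determined by their $l$-jets at any one point.
\end{definition}

We call a vector bundle {\it natural} if it is associated to some $R^r(X)$ by a
representation $V$ of $D^r$. Its sections are the equivariant maps
$R^r(X)\longrightarrow V$. The tangent bundle is natural. So are duals, direct sums,
tensor products and exterior powers of natural bundles, their jet bundles $J^sE$, and the
kernels of the projections $J^sE\longrightarrow J^mE$.

An affine $D^k$-variety embeds equivariantly in a representation. We may therefore regard
$\phi$ as a section of a natural bundle $F$. Its Killing fields are the solutions of
$\mathcal L_Y\phi=0$, where $\mathcal L$ is the Lie derivative. The {\it Killing operator}
$Y\longmapsto \mathcal L_Y\phi$ is a linear differential operator of order at most $k$
from $TX$ to $F$.

\subsection{Power series solutions}

Let $A$ be any linear differential operator of order at most $k$ from a vector bundle $E$
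to a vector bundle $F$. For $s\geq 0$ and $0\leq m<k+s$ it induces a homomorphism
$$
A_{s,m}\,:\,\ker(J^{k+s}E\to J^mE)\,\longrightarrow\, J^sF\, ,\qquad
j_x^{k+s}u\,\longmapsto\, j_x^s(Au)\, .
$$
A point $x$ is {\it regular} if each $A_{s,m}$ has constant rank on a neighborhood of $x$;
the neighborhood may depend on $s$ and $m$. Define a decreasing sequence of subspaces of
$E_x$ by
$$
H_s(x)\,=\,\{u(x)\,\mid\, u \text{ is a section of } E \text{ near } x \text{ and }
j^s_x(Au)=0\}\, .
$$

\begin{lemma}\label{lem: series}
If $x$ is regular and $v\in\bigcap_s H_s(x)$, then $Au=0$ has a holomorphic solution near
$x$ with $u(x)=v$.
\end{lemma}

\begin{proof}
Trivialize $E$ and $F$, and take coordinates $z$ centered at $x$. Let $\Sigma$ be the
vector space with basis the symbols $\nu=\partial^\alpha u_j$; the order of $\nu$ is
$|\nu|=|\alpha|$. A formal section of $E$ is the same as a linear form on $\Sigma$. Call
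{\it consequence} any composite $P=QA$, where $Q$ is a germ of linear differential operator
from $F$ to $\mathcal O_X$. Evaluating the coefficients of $P$ at $0$ gives an element
$P(0)$ of $\Sigma$. These elements form a subspace $\Sigma_0$, and its annihilator is the
space of formal solutions.

{\it An element of $\Sigma_0$ of order $m$ equals $P(0)$ for some consequence $P$ of order
$m$.} Indeed, write it as $(QA)(0)$, where $Q$ is a section of $(J^sF)^*$ and $k+s>m$. The
operator $QA$ has order at most $m$ at a point exactly when $Q$ annihilates the image of
$A_{s,m}$ there. By regularity these annihilators form a subbundle near $0$. So we can
replace $Q$ by a section of this subbundle with the same value at $0$.

Choose real numbers $w_i$ and $c_j$, linearly independent over $\mathbb Q$. Rank the
symbols $\partial^\alpha u_j$ first by order and then by $w\cdot\alpha+c_j$. A symbol is
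{\it principal} if it is the highest term of an element of $\Sigma_0$, and {\it parametric}
otherwise. The parametric symbols give a basis of $\Sigma/\Sigma_0$. Let $u$ be the formal
solution which takes the value $v_j$ on each parametric symbol $u_j$ of order zero, and the
value $0$ on all other parametric symbols. A principal symbol of order zero is congruent
modulo $\Sigma_0$ to a combination of parametric symbols of order zero. The vector $v$
satisfies this relation, because it lies in every $H_s(x)$. Hence $u(0)=v$.

It remains to show that $u$ converges. A subset of $\mathbb N^n$ has finitely many minimal
elements. So there are principal symbols $\nu_1,\ldots,\nu_q$ such that every principal
symbol is of the form $\partial^\gamma\nu_i$. Pick consequences $P_i$ of order $|\nu_i|$
with
$$
P_i(0)\,=\,\nu_i+\text{terms of lower rank}.
$$
Rescale the coordinates and the unknowns so that $\partial^\alpha u_j$ is multiplied by
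$t^{w\cdot\alpha+c_j}$, and normalize the $P_i$ again. For large $t$, the absolute values
of the coefficients in $P_i(0)$ of the symbols $\nu\neq\nu_i$ of order $|\nu_i|$ have sum
at most $1/2$.

Let $b_r$ be the maximum of $|\partial^\alpha u_j(0)|$ over all $j$ and all
$|\alpha|\leq r$. We claim that there is a constant $C\geq 1$ with
\begin{equation}\label{e: majorant}
b_r\,\leq\,\frac{b_r}{2}+\sum_{l=1}^r\binom{r}{l}\,l!\,C^l\,b_{r-l}\qquad (r\geq 1)\, .
\end{equation}
We only have to bound the value of $u$ on a principal symbol $\partial^\gamma\nu_i$ of
order $r$. Expand $\partial^\gamma(P_iu)(0)=0$ by the Leibniz rule. The terms in which no
coefficient is differentiated are the value to be bounded, other terms of order $r$ with
total size at most $b_r/2$, and terms bounded by a constant times $b_{r-1}$. There are at
most $\binom rl$ ways to let $l\geq 1$ derivatives fall on the coefficients. By Cauchy's
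inequalities each contributes at most $l!\,C^l\,b_{r-l}$. Enlarging $C$ gives
\eqref{e: majorant}.

Thus $b_r/r!\leq 2\sum_{l=1}^r C^l\,b_{r-l}/(r-l)!$. Since $2\sum_{l\geq 1}3^{-l}=1$,
induction gives $b_r\leq r!\,(3C)^r\,b_0$. Therefore $u$ converges for
$|z_1|+\cdots+|z_n|<1/(3C)$.
\end{proof}

From now on $A$ is the Killing operator of a structure $\phi$, so that
$H_s(x)\subset T_xX$. The section $j^s\phi$ of the natural bundle $J^sF$ is an equivariant
map
$$
\phi^s\,:\,R^{k+s}(X)\,\longrightarrow\, V^s
$$
to a representation $V^s$ of $D^{k+s}$.

\begin{lemma}\label{lem: orbit}
Let $\widetilde v\in T_pR^{k+s}(X)$ be a lift of $v\in T_xX$. If $d\phi^s(\widetilde v)$ is
tangent to the $D^{k+s}$-orbit of $\phi^s(p)$, then $v\in H_s(x)$.
\end{lemma}

\begin{proof}
By equivariance, we can add a vertical vector to $\widetilde v$ so that
$d\phi^s(\widetilde v)=0$. Every tangent vector to $R^{k+s}(X)$ is the derivative of a path
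of jets of charts, and hence is a value of the canonical lift of a local vector field on
$X$. Let $Y$ be such a field for $\widetilde v$. Then $Y(x)=v$ and
$j^s_x(\mathcal L_Y\phi)=(\mathcal L_Y\,j^s\phi)(x)=0$.
\end{proof}

\section{Polystable bundles and nonvanishing results}\label{s: polystable}

Let $X$ be compact, and let $\omega$ be the form of a Gauduchon metric on it, so that
$\partial\overline\partial\omega^{n-1}=0$. The degree of a line bundle $L$ is
$\int_Xc_1(L,h)\wedge\omega^{n-1}$, for any Hermitian metric $h$ on $L$. The degree of a
torsionfree coherent sheaf is that of its determinant. If $L$ has a nonzero section, the
Poincar\'e--Lelong formula shows that $\deg L$ is the integral of $\omega^{n-1}$ over the
divisor of the section (see \cite[Chapter~1]{LT}). Consequently, in that case
\begin{equation}\label{e: degree}
\deg L\,\geq\,0\, ,\quad\text{with equality only if the section has no zeros.}
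\end{equation}

A vector bundle $E$ of degree zero is {\it stable} if $\deg\mathcal F<0$ for each coherent
subsheaf $\mathcal F\subset E$ with $0<\operatorname{rank}\mathcal F<\operatorname{rank}E$.
It is {\it polystable} if it is a direct sum of stable bundles of degree zero. The manifold
$X$ is {\it Calabi--Yau} if the first Chern class of $K_X$ vanishes in Bott--Chern
cohomology. This implies $\deg TX=0$.

\subsection{A minimal covariant}

Let $E_1,\ldots,E_q$ be stable bundles of degree zero and of ranks $r_1,\ldots,r_q$. Put
$G=\prod_i{\rm GL}(r_i,\mathbb C)$, and let $\mathcal P$ be the fiber product of the frame
bundles of the $E_i$. It is a principal $G$-bundle over $X$.

Let $U\subset G$ be the group of unipotent upper triangular matrices. We use Hilbert's
finiteness theorem in its form for covariants: {\it for every representation $V$ of $G$,
the algebra $\mathbb C[V]^U$ of $U$-invariant polynomials is finitely generated}
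\cite[Theorem~9.4]{Gs}.

\begin{proposition}\label{prop: nonvanishing}
Let $V$ be a representation of $G$. An equivariant holomorphic map
$\psi:\mathcal P\longrightarrow V$ which is not identically zero has no zeros.
\end{proposition}

\begin{proof}
Fix a real linear form $h$ on the weight lattice of $G$ which is positive on the positive
roots. By a {\it covariant} we mean a highest weight vector $f\in\mathbb C[V]$ which is
homogeneous of some degree $d>0$. If $\lambda$ is its weight, its {\it ratio} is
$h(\lambda)/d$. Say that $f$ {\it survives} if $f\circ\psi\not\equiv0$.

Some covariant survives, because $V^*$ is generated as a $G$-module by its highest weight
vectors and the image of $\psi$ is $G$-invariant. Choose finitely many covariants
generating the algebra $\mathbb C[V]^U$. A surviving covariant is a linear combination of
monomials in them, all having its degree and its weight, and one of these monomials
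survives. So its ratio is a weighted mean of ratios of surviving generators. Hence there is
a surviving covariant $f$ of {\it least} ratio. Let $d$ be its degree and $\lambda$ its
weight.

The $G$-module $M\subset\mathbb C[V]$ generated by $f$ is irreducible. Evaluation of
polynomials gives an equivariant map $\Phi:V\longrightarrow M^*$, homogeneous of degree
$d$. Put $\sigma=\Phi\circ\psi\not\equiv 0$. As $\Phi(0)=0$, it suffices to prove that
$\sigma$ has no zeros.

Let $v_0\in M^*$ be a highest weight vector. The cone $\mathcal C=G\cdot\mathbb Cv_0$ is
Zariski closed, since the flag variety of $G$ is projective. {\it We claim that $\sigma$
takes its values in $\mathcal C$.} For $N\geq 1$, let $I_N\subset {\rm S}^NM$ be the
$G$-module of forms of degree $N$ on $M^*$ that vanish on $\mathcal C$. It does not contain
$f^N$, because $\mathcal C$ spans $M^*$. The weight space of $N\lambda$ in ${\rm S}^NM$ is
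the line $\mathbb Cf^N$, and all other weights $\mu$ satisfy $h(\mu)<Nh(\lambda)$. So if $f'$
is a highest weight vector of $I_N$, then $f'\circ\Phi$ is either zero or a covariant of
degree $Nd$ and of ratio less than $h(\lambda)/d$. In both cases $f'\circ\sigma\equiv0$.
Such vectors $f'$ generate the module $I_N$, and the image of $\sigma$ is $G$-invariant.
Thus every $I_N$ vanishes on this image, which proves the claim.

Write the highest weight of $M^*$ as a sum of $m\geq0$ fundamental weights and a character
$\chi$ of $G$. This embeds $M^*$ in
$$
\Lambda^{j_1}\mathbb C^{r_{i_1}}\otimes\cdots\otimes\Lambda^{j_m}\mathbb C^{r_{i_m}}
\otimes\chi\, ,\qquad 0<j_a<r_{i_a}\, ,
$$
and sends $v_0$ to the tensor product of the multivectors $e_1\wedge\cdots\wedge e_{j_a}$.
The line bundle $L$ associated to $\chi$ is a product of integral powers of the $\det E_i$,
so $\deg L=0$. By the claim, $\sigma$ is a section of
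\begin{equation}\label{e: wedge}
\Lambda^{j_1}E_{i_1}\otimes\cdots\otimes\Lambda^{j_m}E_{i_m}\otimes L
\end{equation}
whose value at each point is a tensor product of decomposable multivectors.

Let $\mathcal F_a\subset E_{i_a}$ be the kernel of the sheaf homomorphism
$e\longmapsto e\wedge\sigma$, the wedge product being taken in the $a$-th factor. Where
$\sigma\neq0$, it is the subbundle of rank $j_a$ defined by the $a$-th multivector. The
quotients $E_{i_a}/\mathcal F_a$ are torsionfree, so the $\mathcal F_a$ are subbundles
outside an analytic set of codimension at least two. Outside that set
$$
L'\,=\,\det\mathcal F_1\otimes\cdots\otimes\det\mathcal F_m\otimes L
$$
is a line subbundle of \eqref{e: wedge} containing $\sigma$. By Hartogs' theorem, $\sigma$
defines a nonzero section of $L'$ on $X$. Now \eqref{e: degree} gives
$\sum_a\deg\mathcal F_a\geq0$, while stability gives $\deg\mathcal F_a<0$ for each $a$.
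Hence $m=0$. Thus $\sigma$ is a nonzero section of $L$, and it has no zeros by
\eqref{e: degree}.
\end{proof}

\subsection{Local homogeneity}\label{ss: hom}

\begin{corollary}\label{cor: natural}
Assume that $TX$ is polystable of degree zero. Then a nonzero section of a natural bundle
has no zeros, and every homomorphism between natural bundles has constant rank.
\end{corollary}

\begin{proof}
Take the $E_i$ to be the stable summands of $TX$, so that $\mathcal P\subset R^1(X)$. Let
$\psi:R^r(X)\longrightarrow V$ be a nonzero section. In a composition series of the
$D^r$-module $V$, let $V_j$ be the smallest term containing the image of $\psi$. The kernel
of $D^r\longrightarrow D^1$ is normal and unipotent, so it acts trivially on the simple
module $V_j/V_{j-1}$. Therefore $\psi$ induces a nonzero equivariant map
$R^1(X)\longrightarrow V_j/V_{j-1}$. Its restriction to $\mathcal P$ has no zeros by
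Proposition~\ref{prop: nonvanishing}, and so $\psi$ has none.

For a homomorphism whose maximal rank is $\rho$, apply this to its $\rho$-th exterior
power.
\end{proof}

\begin{theorem}\label{thm: hom}
Let $X$ be a compact complex manifold whose tangent bundle is polystable for a Gauduchon
metric. Assume that $X$ is Calabi--Yau, or just that $\deg TX=0$. Then every holomorphic
geometric structure $\phi$ of affine type on $X$ is locally homogeneous.
\end{theorem}

\begin{proof}
Fix $s\geq 0$ and $p\in R^{k+s}(X)$. For each $d$, the polynomials of degree at most $d$ on
$V^s$ which vanish on the orbit of $\phi^s(p)$ form a representation $I$ of $D^{k+s}$.
Evaluating them on $\phi^s$ gives an equivariant map $R^{k+s}(X)\longrightarrow I^*$ that
vanishes at $p$. By Corollary~\ref{cor: natural} it is identically zero. So the image of
$\phi^s$ lies in the Zariski closure of the orbit of $\phi^s(p)$. Since $p$ is arbitrary,
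all the orbits in this image have the same closure. An orbit is open and dense in its
closure, and hence the image of $\phi^s$ is a single orbit.

Lemma~\ref{lem: orbit} now gives $H_s(x)=T_xX$ for all $s$ and $x$. The $A_{s,m}$ are
homomorphisms between natural bundles, so every point is regular by
Corollary~\ref{cor: natural}. By Lemma~\ref{lem: series}, every tangent vector of $X$ is a
value of a Killing field.
\end{proof}

\section{Killing fields and the fundamental group}\label{s: pi1}

\subsection{Rigid structures}

\begin{corollary}\label{cor: rigid}
If the structure $\phi$ in Theorem~\ref{thm: hom} is rigid, then $\pi_1(X)$ is infinite.
\end{corollary}

\begin{proof}
By rigidity, a germ of Killing field with vanishing $l$-jet has trivial flow. So the sheaf
of Killing fields has finite dimensional stalks. They all have the same dimension, by local
homogeneity. By the identity theorem, a basis of one stalk remains independent in the
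nearby stalks, and is therefore a basis of them. Thus the sheaf is locally constant.

Suppose that the universal cover $\widetilde X$ is compact. The sheaf becomes constant on
it, so there are vector fields $Y_1,\ldots,Y_n$ on $\widetilde X$ with
$Y_1\wedge\cdots\wedge Y_n\not\equiv0$. For the pulled back Gauduchon metric we have
$\deg T\widetilde X=0$. By \eqref{e: degree}, the $Y_i$ trivialize $T\widetilde X$. Wang's
theorem \cite{Wa} says that a compact complex manifold with trivial tangent bundle is the
quotient of a connected complex Lie group by a discrete subgroup. Being simply connected,
$\widetilde X$ is then itself a compact connected complex Lie group, that is, a torus. This
is absurd.
\end{proof}

\subsection{Algebraic dimension at most one}

A {\it holomorphic Riemannian metric} is an everywhere nondegenerate section of
${\rm S}^2(T^*X)$. The {\it algebraic dimension} of a compact complex manifold is the
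transcendence degree over $\mathbb C$ of its field of meromorphic functions. Here no
stability is assumed, and we use two classical results.
\begin{itemize}
\item (Rosenlicht \cite{Ro}.) An irreducible complex variety $W$ with an algebraic group
action has a dense invariant Zariski open subset $W^\circ$ admitting a morphism whose
fibers are the orbits. After shrinking $W^\circ$, we may take this morphism to be a
submersion from a smooth variety onto a smooth affine variety.

\item (Nomizu \cite{No}, Amores \cite{Am}; see \cite[5.15]{DG}.) On a simply connected
complex manifold, every germ of Killing field of a holomorphic Riemannian metric extends to
a global Killing field.
\end{itemize}
The use of Rosenlicht's theorem below is due to Gromov \cite{Gr} and Dumitrescu
\cite{Du1,Du2}. In \cite{BD1} it is applied twice, first to the metric and then to the
metric together with its Killing fields. We adjoin the holomorphic one-forms at the outset.
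One application is then enough, and Cartan's formula replaces the computation with the
Levi-Civita connection.

\begin{theorem}\label{thm: metric}
If a compact complex manifold $X$ of algebraic dimension at most one carries a holomorphic
Riemannian metric $g$, then $\pi_1(X)$ is infinite.
\end{theorem}

\begin{proof}
Suppose not. Finite covers preserve the algebraic dimension, so we may take $X$ simply
connected. Then $n\geq2$, since $\mathbb{CP}^1$ has no nonzero holomorphic quadratic
differential. Let $\phi$ be the structure of order one consisting of $g$ and a basis of
$H^0(X,\Omega^1_X)$.

Fix $s$, and apply Rosenlicht's theorem to the Zariski closure $W\subset V^s$ of the image
of $\phi^s$. This variety is irreducible because $R^{s+1}(X)$ is connected. The set
$(\phi^s)^{-1}(W^\circ)$ is the inverse image of a dense open subset $X_s\subset X$. The
coordinate functions of the affine variety $W^\circ/D^{s+1}$ pull back to invariant
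meromorphic functions on $R^{s+1}(X)$. They descend to meromorphic functions $f_i$ on $X$,
holomorphic on $X_s$. Any two of the $f_i$ are algebraically dependent, so
$df_i\wedge df_j=0$. Hence, at each $x\in X_s$, the common kernel of the $df_i$ has
codimension at most one. This kernel lies in $H_s(x)$ by Lemma~\ref{lem: orbit}.

The points which are not regular lie in a countable union of proper analytic subsets. By
Baire's theorem there is a regular point $x\in\bigcap_sX_s$. The decreasing intersection
$\bigcap_sH_s(x)$ has codimension at most one. Lemma~\ref{lem: series} therefore gives
Killing fields $Y_1,\ldots,Y_{n-1}$ of $\phi$ which are independent at $x$. They extend to
$X$ by the theorem of Nomizu and Amores, and the extensions preserve $\phi$ by analytic
continuation.

Consider the nonzero holomorphic one-form $\alpha=g(Y_1,\cdot)$. Each $Y_i$ preserves it,
by the choice of $\phi$. The holomorphic functions $\alpha(Y_i)$ are constant, so
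$$
\iota_{Y_i}d\alpha\,=\,\mathcal L_{Y_i}\alpha-d(\alpha(Y_i))\,=\,0\, .
$$
An alternating two-form whose kernel contains a hyperplane is zero. Thus $d\alpha$ vanishes
near $x$, and hence everywhere. As $X$ is simply connected, $\alpha$ is the differential of
a holomorphic function. As $X$ is compact, this gives $\alpha=0$, a contradiction.
\end{proof}

\end{document}
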